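\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\ol}{\overline}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[irreducible characteristic cycles and real rank]{characteristic cycles of harish-chandra modules for $\U(p,q)$ are all irreducible exactly in real rank at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the irreducible Harish-Chandra modules for $\U(p,q)$ with trivial infinitesimal character all have irreducible characteristic cycles if and only if $\min(p,q)\leq 3$. Thus the example of Barchini, Somberg and Trapa for $\U(4,4)$ has the least possible real rank. We also find the Kashiwara-Saito singularity in an orbit closure for $\U(6,4)$. It produces, for $\U(10,4)$, a characteristic cycle in which two components have the same moment map image. This lowers the real rank of such examples from six to four, which is again optimal.
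\end{abstract}

\maketitle

\section{introduction}
The irreducible Harish-Chandra modules for $\U(p,q)$ with trivial infinitesimal character correspond to the orbits of $K=\GL(p,\bbC)\times\GL(q,\bbC)$ on the flag variety $\caB$ of $\GL(n,\bbC)$, where $n=p+q$. The characteristic cycle of such a module is that of the intersection cohomology sheaf of the orbit closure. It always contains the conormal bundle to the orbit, and the first question about it is whether it contains anything else.

For Schubert varieties in $\GL(n,\bbC)$ this question goes back to Kazhdan-Lusztig \cite{kl}. Kashiwara-Saito \cite{ks} showed that all characteristic cycles are irreducible exactly when $n\leq 7$. Williamson \cite{williamson} found, for $n=12$, a cycle in which two components have the same moment map image. Lanini-McNamara \cite{lm} later showed how to move other singularities inside a single cell.

The first reducible cycles for $\U(p,q)$ are due to Barchini-Somberg-Trapa \cite[Theorem 3.1]{bst}. They gave one for $\U(4,4)$, and one for $\U(6,6)$ whose two components have the same moment map image. Irreducibility was known for special families of orbits. These include the orbits on Grassmannians \cite{timchenko}, the orbits whose closures are Richardson varieties (by combining \cite{wyser1} with \cite{bfl}), and a family with small resolutions treated recently by Graham-Jeon-Larson \cite{gjl}.

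In this paper we determine the signatures for which a reducible cycle exists: they are exactly those with $\min(p,q)\geq 4$ (Theorem \ref{t:main}(a)). The new content is irreducibility for every orbit of $\U(p,q)$ with $q\leq 3$ and $p$ arbitrary. The proof uses no computer calculation. We then show that two components can have the same moment map image whenever $\min(p,q)\geq 4$ and $n\geq 14$ (Theorem \ref{t:main}(b)), so four is the least real rank for this stronger phenomenon too. We do not decide whether the stronger phenomenon occurs for the ten signatures with $p\geq q$, $q\in\{4,5\}$ and $n\leq 13$.

The proof of irreducibility examines a smallest counterexample among all partial flag varieties. Two known reductions apply to it: the crystal operators of \cite{ks}, and the inverse of cohomological induction as in \cite{bst}. Our main observation is that, once neither reduction helps, the flags have at most $2q-1$ steps. For $q\leq 3$ this leaves a short list of configurations.

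Section \ref{s:orbits} describes the orbits and their conormal spaces, and proves the two reductions. Theorem \ref{t:main} is stated in Section \ref{s:main}. Part (a) is proved in Section \ref{s:proofa}, and part (b) in Sections \ref{s:ks} and \ref{s:proofb}. Section \ref{s:hw} gives a consequence for highest weight modules.

\section{orbits on partial flag varieties}
\label{s:orbits}

\subsection{Diagrams}
Let $V=V_+\oplus V_-$ with $\dim V_+=p$ and $\dim V_-=q$. Let $\theta$ act by $\pm1$ on $V_\pm$, let $P=(1-\theta)/2$, and let $\frp$ be the space of \emph{odd} endomorphisms, those anticommuting with $\theta$. Let $X$ be the variety of flags
\[
0=F_0\subset F_1\subset\dots\subset F_N=V,\qquad \dim F_i/F_{i-1}=d_i.
\]
We call the indices $1,\dots,N$ \emph{blocks}, and say that \emph{gap} $i$ lies between blocks $i$ and $i+1$.

Each flag is a direct sum of $\theta$-stable summands of two kinds.
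\begin{itemize}
\item A \emph{sign} $\pm$ in block $a$ is a line in $V_\pm$ contained in $F_a$ but not in $F_{a-1}$. We attach to it the interval $[a,a]$.
\item An \emph{arc} $[a,b]$, with $a<b$, is a plane with basis $e\in V_+$, $f\in V_-$. It meets $F_i$ in $0$ for $i<a$, in $\bbC(e+f)$ for $a\leq i<b$, and in the whole plane for $i\geq b$.
\end{itemize}
For complete flags this is the parametrization by clans \cite{yamamoto}. The general case follows by forgetting subspaces; an arc inside one block then becomes a $+$ and a $-$. The multiset of summands is the \emph{diagram} of the flag.

The arcs and the minus signs are called \emph{segments}. There are exactly $q$ of them, and in a list of segments $[a,a]$ means a minus sign. The signs and the endpoints of arcs are called \emph{letters}. The letters in block $i$ give a basis of $F_i/F_{i-1}$, where we use $e+f$ for a left endpoint and $f$ for a right endpoint. A \emph{start} is a left endpoint or a minus sign. An \emph{end} is a right endpoint or a minus sign. Write $A_i$, $B_i$, $p_i$, $m_i$ for the numbers of starts, ends, plus signs and minus signs in block $i$. Then
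\begin{gather*}
\dim PF_i=\sum_{j\leq i}A_j,\qquad \dim (F_i\cap V_-)=\sum_{j\leq i}B_j,\\
\rho(a,b):=\rk(P:F_a\to V/F_{b-1})=\#\{\text{arcs containing }[a,b]\}\qquad(a<b)
\end{gather*}
(compare \cite{wyser2}). These numbers determine the diagram, so we identify $K$ orbits on $X$ with diagrams.

When two orbits $\eta$ and $\gamma$ are under discussion, unprimed numbers refer to $\eta$ and primed numbers to $\gamma$. If $\gamma\subset\ol\eta$, semicontinuity gives
\begin{equation}
\label{e:order}
\alpha_i:=\sum_{j\leq i}(A_j-A'_j)\geq0,\qquad
\beta_i:=\sum_{j\leq i}(B'_j-B_j)\geq0,\qquad
\rho'\leq\rho.
\end{equation}
In particular $p'_1=p_1+\alpha_1$ and $m'_1=m_1+\beta_1$. Passing to annihilators in $V^*$ reflects all diagrams and interchanges starts and ends. We call this the \emph{mirror} symmetry.

\subsection{Conormal spaces}
Identify $T^*X$ with $\{(F,x)\mid xF_i\subset F_{i-1}\text{ for all }i\}$, so that the moment map is $\mu(F,x)=x$. The condition $x\in\frp$ defines the conormal variety $\Lambda$. Its components are the closures $T_\eta$ of the conormal bundles to the orbits $\eta$. Stabilizers in $K$ are unit groups of algebras, hence connected. So the simple equivariant perverse sheaves are the intersection cohomology sheaves $\IC_\eta$ of the orbit closures.

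Call $(\eta,\gamma)$ a \emph{reducible pair} if $\eta\neq\gamma$ and $T_\gamma$ lies in the characteristic variety $\CV(\IC_\eta)$. Then $\gamma$ lies in the singular locus of $\ol\eta$. Pullback along $\caB\to X$ preserves reducible pairs and moment map images.

Let $D'$ and $D$ be summands with intervals $[a',b']$ and $[a,b]$. Say that $D'$ \emph{precedes} $D$ if $a'<a$ and $b'<b$, and they are not two signs of the same kind. Two arcs \emph{cross} if $a'<a\leq b'<b$. For $(F,x)\in T^*X$, let $\bar x_i:F_{i+1}/F_i\to F_i/F_{i-1}$ be the induced map. Let $r_i(\eta)$ be its generic rank on $T_\eta$. A letter of block $i$ and a letter of block $i+1$ are \emph{linked} at gap $i$ if the summand of the first precedes the summand of the second.

\begin{lemma}
\label{l:conormal}
The conormal space at a flag is the direct sum of its components $D\to D'$. Such a component is zero unless $D'$ precedes $D$. In that case it has dimension two for two disjoint arcs, and dimension one otherwise. In the bases of letters, the entries of $\bar x_i$ at linked pairs are independent linear functions, and the other entries vanish. So $r_i$ is the largest number of disjoint linked pairs at gap $i$.
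\end{lemma}

\begin{proof}
The conditions on $x$ can be checked on each component separately. For two arcs, write $e\mapsto\lambda f'$ and $f\mapsto\nu e'$. The conditions are $\lambda f'+\nu e'\in F_{a-1}$ and $\lambda f',\nu e'\in F_{b-1}$. A nonzero solution requires $a'<a$ and $b'<b$. Then $\lambda,\nu$ are free if $b'<a$, and $\lambda=\nu$ otherwise. The cases involving a sign are immediate. A summand has at most one letter in each block, so each component contributes to at most one entry of $\bar x_i$. For linked endpoints of arcs that entry is, up to sign, $\lambda-\nu$ if the arcs are disjoint and $\lambda$ if they cross.
\end{proof}

In a linked pair, either the first letter is an end or the second is a start. Hence
\begin{equation}
\label{e:slots}
r_i\leq s_i:=B_i+A_{i+1},\qquad \sum_{i=1}^{N-1}s_i=2q-A_1-B_N.
\end{equation}
Call gap $i$ \emph{silent} for an orbit if $r_i=0$. The orbit is then tangent to the fibers of the map forgetting $F_i$, so its closure is a union of such fibers. The definition of linking also gives the following rule.
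\begin{equation}
\label{e:silent}
\begin{minipage}{0.85\textwidth}
Let gap $i$ be silent. If block $i+1$ contains a start, then every letter of block $i$ is a start. If block $i$ contains an end, then every letter of block $i+1$ is an end.
\end{minipage}
\end{equation}

\subsection{Normal slices}
\label{s:slices}
Suppose that $V=L\oplus M\oplus L'$ is a $\theta$-stable decomposition with $F_1=L$ and $F_{N-1}=L\oplus M$, and that the flag induced on $M$ lies in the open orbit. The conormal space at $F$ then consists of the odd maps that strictly lower the filtration $L\subset L\oplus M\subset V$. So, as in \cite[Section 2.2]{bst}, a normal slice is
\[
S=\{\exp(\xi)F\mid \xi=u+w+c\},
\]
where $u:L\to M$, $w:M\to L'$ and $c:L\to L'$ are odd. Since $\exp(-\xi)\theta\exp(\xi)=\exp(-2\xi)\theta$, at the point $\exp(\xi)F$ we have
\begin{equation}
\label{e:slice}
\rho(a,b)=\rk\big(\exp(-2\xi)\theta:F_a\to V/F_{b-1}\big).
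\end{equation}
If $\gamma$ is the orbit of $F$, then $(\eta,\gamma)$ is reducible exactly when $\eta\ne\gamma$ and $T_0^*S\subset\CV(\IC(\ol\eta\cap S))$.

\subsection{Outer signs and crossings}
The next lemma is a form of the compatibility with cohomological induction proved in \cite[Section 2.4]{bst}.

\begin{lemma}
\label{l:remove}
Suppose $\eta$ and $\gamma$ have the same number $k$ of plus signs in block $1$. Then $(\eta,\gamma)$ is reducible if and only if the pair obtained by deleting these signs is reducible. The same holds for minus signs, and for block $N$.
\end{lemma}

\begin{proof}
In the open set $\dim(F_1\cap V_+)\leq k$, the closure of $\eta$ lies in the smooth closed subvariety $\dim (F_1\cap V_+)=k$. This subvariety is a homogeneous bundle over the Grassmannian of $k$-planes $E\subset V_+$. Its fiber is an open subset of a flag variety of $V/E$, and the two orbits meet the fiber in the orbits with the signs deleted. Closed embeddings of smooth varieties and smooth fibrations preserve the multiplicities of characteristic cycles.
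\end{proof}

The description of $\ol\eta$ in the next proof is due to Wyser \cite{wyser1}.

\begin{lemma}
\label{l:noncrossing}
If no two arcs of $\eta$ cross, the characteristic cycle of $\IC_\eta$ is irreducible.
\end{lemma}

\begin{proof}
Let $Y\subset X$ be the locus where each $\dim(F_i\cap V_\pm)$ is at least its value on $\eta$. Fixing $F$ and varying $(V_+,V_-)$ shows that $Y$ is smoothly equivalent to an open subset of a product of two Schubert varieties in Grassmannians. So $Y$ is irreducible. Schubert varieties in Grassmannians have irreducible characteristic cycles \cite{bfl}, hence so does $Y$.

The dense orbit of $Y$ has the same $A_i$ and $B_i$ as $\eta$, hence the same number $c_k$ of arcs over each gap $k$. Its invariant $\rho(a,b)$ is therefore at most $\min_{a\leq k<b}c_k$. For $\eta$ this bound is attained: if the arcs not containing $[a,b]$ covered every gap between $a$ and $b$, two of them would cross. By \eqref{e:order}, $Y=\ol\eta$.
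\end{proof}

\subsection{Slides}
Fix $i$ and $r\leq\min(d_i,d_{i+1})$. Let $X^\flat$ be the flag variety with $(d_i,d_{i+1})$ replaced by $(r,d_i+d_{i+1}-r)$. Replacing $F_i$ by $F_{i-1}+xF_{i+1}$ maps the locus $\rk\bar x_i=r$ in $\Lambda$ onto the open locus $\rk\bar x_i=r$ in $\Lambda^\flat$. This map is a Grassmannian bundle of relative dimension $(d_i-r)(d_{i+1}-r)=\dim X-\dim X^\flat$. It therefore induces a bijection $\eta\mapsto\eta^\flat$ between the orbits with $r_i=r$ on $X$ and those on $X^\flat$. We call it the \emph{right slide} at gap $i$. Its mirror image, the \emph{left slide}, replaces $F_i$ by $F_{i+1}\cap x^{-1}F_{i-1}$ and leaves $r$ letters in block $i+1$.

By Lemma \ref{l:conormal}, slides are explicit in the cases we need.
\begin{equation}
\label{e:rule}
\begin{minipage}{0.85\textwidth}
Suppose the letters of block $i$ that are linked at gap $i$ are a single letter, or are all plus signs. Then the right slide keeps $r_i$ of them and moves all other letters of block $i$ into block $i+1$. The mirror statement holds for left slides.
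\end{minipage}
\end{equation}
As before, an arc that falls inside one block becomes a $+$ and a $-$.

The next lemma is the flag version of the reduction by crystal operators in Kashiwara-Saito \cite{ks}. We include a proof.

\begin{lemma}
\label{l:slide}
If $(\eta,\gamma)$ is reducible, then $r_i(\gamma)\leq r_i(\eta)$. If equality holds, both slides at gap $i$ take $(\eta,\gamma)$ to a reducible pair.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the right slide. Let $r=r_i(\eta)$. Let $I\subset X^\flat\times X$ be the variety of pairs with $F_i^\flat\subset F_i$ and $F^\flat_j=F_j$ for $j\ne i$. Its projections $\pi^\flat$ and $\pi$ are smooth and proper. Put $\Phi_\eta=R\pi_*\pi^{\flat*}\IC_{\eta^\flat}$.

By \cite[Propositions 5.4.4 and 5.4.5]{ksch}, if $(F,x)\in\CV(\Phi_\eta)$, then $(F^\flat,x)\in\CV(\IC_{\eta^\flat})$ for some $(F^\flat,F)\in I$. This forces $\rk\bar x_i\leq r$, and in case of equality $F_i^\flat=F_{i-1}+xF_{i+1}$. Thus
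\begin{equation}
\label{e:estimate}
T_\delta\subset\CV(\Phi_\eta)\ \Longrightarrow\ r_i(\delta)<r,\ \text{ or }\ r_i(\delta)=r\text{ and }T_{\delta^\flat}\subset\CV(\IC_{\eta^\flat}).
\end{equation}
It is therefore enough to show that a shift of $\IC_\eta$ is a summand of $\Phi_\eta$.

We first check that $T_\eta\subset\CV(\Phi_\eta)$. Take a generic $(F,x)\in T_\eta$ and a function $\varphi$ near $F$ such that the graph of $d\varphi$ meets $\Lambda$ only at $(F,x)$. The graph of $d(\varphi\circ\pi)$ then meets $\CV(\pi^{\flat*}\IC_{\eta^\flat})$ in exactly one point. At an isolated intersection of this kind, the vanishing cycles of a perverse sheaf are nonzero, their dimension being the intersection multiplicity \cite{ginsburg,massey}. Since $\pi$ is proper, $\Phi_\eta$ has nonzero vanishing cycles for $\varphi$ at $F$.

Now induct on $r$, and for fixed $r$ on $\dim\eta^\flat$. By the decomposition theorem, $T_\eta\subset\CV(\IC_\delta)$ for some $\IC_\delta$ occurring in $\Phi_\eta$, and \eqref{e:estimate} applies to $\delta$. If $r_i(\delta)<r$, induction gives $r_i(\eta)\leq r_i(\delta)$, which is absurd. So $r_i(\delta)=r$ and $\delta^\flat\subset\ol{\eta^\flat}$. If $\delta\neq\eta$, induction shows that $\IC_\delta$ occurs in $\Phi_\delta$. Then \eqref{e:estimate} for $\Phi_\delta$ gives $\eta^\flat\subset\ol{\delta^\flat}$, a contradiction. Hence $\delta=\eta$.
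\end{proof}

\section{main results}
\label{s:main}

\begin{theorem}
\label{t:main}
Let $K=\GL(p,\bbC)\times\GL(q,\bbC)$ act on the flag variety $\caB$ of $\GL(n,\bbC)$, where $n=p+q$.
\begin{enumerate}
\item[(a)] The characteristic cycle of $\IC_\eta$ is irreducible for every $K$ orbit $\eta$ on $\caB$ if and only if $\min(p,q)\leq 3$.
\item[(b)] Suppose that $\min(p,q)\geq4$ and $n\geq14$, or that $\min(p,q)\geq 6$. Then there are distinct $K$ orbits $\eta$ and $\gamma$ on $\caB$ with
\[
\CV(\IC_\eta)\supset T_\eta\cup T_\gamma\qquad\text{and}\qquad \mu(T_\eta)=\mu(T_\gamma).
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{t:main}(a)}
\label{s:proofa}
There is a reducible pair for $(p,q)=(4,4)$ by \cite[Theorem 3.1(a)]{bst}. By Lemma \ref{l:remove}, adding new first blocks consisting of single signs gives one for all $p,q\geq4$.

For the converse, suppose there is a reducible pair with $q\leq3$ on some partial flag variety. Call such a pair \emph{minimal} if $n$ is as small as possible and, subject to that, $N$ is as small as possible. All blocks are then nonempty, and the mirror image of a minimal pair is minimal. Call gap $i$ \emph{tight} if $r'_i=r_i$. By Lemma \ref{l:slide}, both slides at a tight gap give minimal pairs. We show in a series of lemmas that no minimal pair exists.

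\begin{lemma}
\label{l:minimal}
Every minimal pair $(\eta,\gamma)$ has the following properties.
\begin{enumerate}
\item Two arcs of $\eta$ cross.
\item If $p_1>0$ then $p'_1>p_1$. The same holds for minus signs, and for block $N$.
\item $\eta$ has a left endpoint in block $1$ and a right endpoint in block $N$.
\item $s_i\geq r_i\geq1$ for every $i$, and some gap is not silent for $\gamma$.
\item $3\leq N\leq 2q-1\leq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from Lemmas \ref{l:noncrossing} and \ref{l:remove}. If block $1$ of $\eta$ consisted of signs, then block $1$ of $\gamma$ would be the same by \eqref{e:order}, contradicting (2). This gives (3). If $r_i=0$, then gap $i$ is tight and a slide empties a block, which lowers $N$. If all gaps were silent for $\gamma$, then $\gamma$ would be the open orbit. This gives (4). Finally, a crossing needs three blocks, and $N-1\leq\sum s_i\leq 2q-2$ by \eqref{e:slots}, (3) and (4).
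\end{proof}

For the rest of this subsection, (1)--(5) refer to Lemma \ref{l:minimal}. We will often have $s_i=1$. Then $r_i=1$, so gap $i$ is either tight or silent for $\gamma$. Moreover, the letter counted by $s_i$ is the only letter of its block that is linked at gap $i$, so \eqref{e:rule} describes one of the two slides.

\begin{lemma}
\label{l:first}
Let $(\eta,\gamma)$ be minimal with $A_1=1$. Suppose the arc of $\eta$ that starts in block $1$ precedes no arc that starts in block $2$. Then gap $1$ is not tight, $A'_1=0$, and $A'_2<A_2$.
\end{lemma}

\begin{proof}
The only linked letters in block $1$ of $\eta$ are plus signs, so $1\leq r_1=\min(p_1,A_2)$. By (2), block $1$ of $\gamma$ consists of plus signs. If gap $1$ were tight, the right slide would contradict (3). So $\min(d_1,A_2')=r_1'<\min(p_1,A_2)$, which gives $A_2'<A_2$.
\end{proof}

\begin{lemma}
There is no minimal pair with $N=3$.
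\end{lemma}

\begin{proof}
Choose one with $d_2$ as small as possible. By (1), $\eta$ contains $[1,2]$ and $[2,3]$. The right endpoint of $[1,2]$ is not linked at gap $1$, so $r_1<d_2$. Hence gap $1$ is not tight, for otherwise the left slide would lower $d_2$. In the same way gap $2$ is not tight. Put $\delta_i=\alpha_i+\beta_i$. By the mirror symmetry we may assume $\delta_1\geq\delta_2$.

Let $y$ and $z$ be the numbers of arcs $[2,3]$ and $[1,3]$, and put $\zeta=z-z'\geq0$. Lemma \ref{l:conormal} gives $r_1=\min\{d_1-z,\ y+\min(p_1,m_2)+\min(m_1,p_2)\}$. So $r_1$ is the least of the five numbers
\[
d_1-z,\quad y+p_1+m_1,\quad y+p_1+p_2,\quad y+m_1+m_2,\quad y+m_2+p_2,
\]
and likewise for $r_1'$. Counting starts, ends and letters, we find $p_1'=p_1+\alpha_1$, $m_1'=m_1+\beta_1$, and
\[
y'=y-\delta_2+\zeta,\qquad m_2'=m_2+\alpha_1+\beta_2-\zeta,\qquad p_2'=p_2+\beta_1+\alpha_2-\zeta.
\]
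In passing from $\eta$ to $\gamma$, the five numbers therefore increase by
\[
\zeta,\quad \delta_1-\delta_2+\zeta,\quad \delta_1-\beta_2,\quad \delta_1-\alpha_2,\quad \delta_1-\zeta.
\]
The first four increments are nonnegative. If $\zeta>0$, the third segment of $\eta$ is $[1,3]$, so $\zeta=1$ and $m_2=0$. Then $m_2'\geq0$ gives $\alpha_1+\beta_2\geq1$, hence $\delta_1\geq1$. So the fifth increment is nonnegative too. Thus $r_1'\geq r_1$ and gap $1$ is tight, a contradiction.
\end{proof}

\begin{lemma}
There is no minimal pair with $N=4$.
\end{lemma}

\begin{proof}
By (5), $q=3$. Up to the mirror symmetry, $\eta$ contains one of the crossing pairs $\{[1,2],[2,3]\}$, $\{[1,2],[2,4]\}$, $\{[1,3],[2,4]\}$. In the first case the third segment is an arc ending in block $4$, by (3). In the second it must make $s_3\geq1$, and in the third it must make $s_2\geq1$. Up to the mirror symmetry, the segments of $\eta$ are therefore one of
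\[
\begin{array}{rlrl}
\text{I.}&[1,2],[2,3],[1,4]\qquad&\text{V.}&[1,2],[1,3],[2,4]\\
\text{II.}&[1,2],[2,3],[2,4]&\text{VI.}&[1,3],[2,2],[2,4]\\
\text{III.}&[1,2],[2,4],[3,3]&\text{VII.}&[1,2],[2,3],[3,4].\\
\text{IV.}&[1,2],[2,4],[4,4]&&
\end{array}
\]

\emph{Cases I, II, III.} By the mirror image of Lemma \ref{l:first}, $\gamma$ has no end in blocks $3$ and $4$. In Case III this contradicts \eqref{e:order}, which requires a start of $\gamma$ in one of those blocks. In Cases I and II, \eqref{e:order} shows that $\gamma$ contains $[2,2]$. Block $3$ of $\gamma$ consists of plus signs, so $r_2'\geq1=s_2$ and gap $2$ is tight. The right slide leaves only a right endpoint in block $2$ of $\eta$. Then $s_1=0$, contradicting (4).

\emph{Case IV.} By (2), $\gamma$ has two minus signs in block $4$. By \eqref{e:order}, its third segment ends in block $1$ or $2$. So block $3$ of $\gamma$ consists of plus signs, $r_3'\geq1=s_3$, and gap $3$ is tight. The left slide leaves only a minus sign in block $4$ of $\eta$, contradicting (3).

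\emph{Case V.} Here all $s_i=1$. The left slide of $\eta$ at gap $1$ leaves only a left endpoint in block $2$, so it has $s_2=0$. The right slide at gap $2$ leaves only a right endpoint in block $2$, so it has $s_1=0$. The right slide at gap $3$ leaves only the right endpoint of $[1,3]$ in block $3$. Nothing precedes that arc, so this slide has $r_2=0$. By (4) no gap is tight. So all gaps are silent for $\gamma$, again contradicting (4).

\emph{Case VI.} Here $s_2=s_3=1$. Gap $3$ is silent for $\gamma$, as in Case V. The letters of block $3$ of $\eta$ linked at gap $2$ are plus signs, so $d_3\geq2$. The left slide at gap $2$ leaves a single plus sign in block $3$ and has $s_3=0$. So gap $2$ is also silent for $\gamma$.

If $\gamma$ had an end in block $2$, then \eqref{e:silent} would give it at least $1+d_3+d_4\geq4$ ends. So by \eqref{e:order}, $\gamma$ contains $[1,1]$. Then $p_1'=p_1$, and $d_1=1$ by (2). The only linked pair of $\eta$ at gap $1$ now consists of the two left endpoints. So $r_1=1$, and the left slide has $s_2=0$. Hence gap $1$ is silent for $\gamma$ as well, contradicting (4).

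\emph{Case VII.} Here $s_1=s_3=1$. The left slide at gap $1$ turns $[1,2]$ into two signs, contradicting (3). So gap $1$, and by symmetry gap $3$, is silent for $\gamma$.

Suppose block $1$ of $\gamma$ contains a minus sign. This is its only start, so by \eqref{e:silent} block $2$ consists of $d_2\geq2$ minus signs. This violates \eqref{e:order}. By symmetry block $4$ of $\gamma$ has no minus sign either, and so has no start. Suppose next that block $1$ of $\gamma$ has no start. By \eqref{e:silent} block $2$ has none, so all segments of $\gamma$ start in block $3$. This also violates \eqref{e:order}, since $B_2=1$. Hence block $1$ of $\gamma$ contains a left endpoint, and $d_1=1$ by (2). Symmetrically $d_4=1$, and block $4$ of $\gamma$ is a right endpoint.

Thus $\gamma$ lies in the open set where neither the line $F_1$ nor the hyperplane $F_3$ is $\theta$-stable. In that open set, the conditions
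\[
F_1+\theta F_1\subset F_2\subset F_3\cap\theta F_3
\]
define a closed subvariety, which is a Grassmannian bundle over one $K$ orbit of pairs $(F_1,F_3)$. Its orbits have segments $[1,2]$, $[3,4]$ and one of $[2,3]$, $[2,2]$, $[3,3]$, so $\eta$ is dense in it. Therefore $\ol\eta$ is smooth along $\gamma$, a contradiction.
\end{proof}

\begin{lemma}
There is no minimal pair with $N=5$.
\end{lemma}

\begin{proof}
By \eqref{e:slots} we have $q=3$, $A_1=B_5=1$, and $s_i=1$ for all $i$. With (3) this gives $B_1=A_5=0$ and $A_2=B_4=1$. So either the starts of $\eta$ lie in blocks $1,2,4$ and the ends in $2,4,5$, or the starts lie in $1,2,3$ and the ends in $3,4,5$.

Consider the first alternative. If $\eta$ contains $[2,2]$, then $\gamma$ has no start in blocks $1$ and $2$ by Lemma \ref{l:first}, contradicting $\beta_2\geq0$. Symmetrically $\eta$ does not contain $[4,4]$. So its segments are $[1,2],[2,4],[4,5]$. The left slide at gap $1$ contradicts (3), and the right slide at gap $2$ has $s_1=0$. By symmetry all four gaps are silent for $\gamma$, contradicting (4).

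So in every minimal pair the segments of $\eta$ are $[1,b_1],[2,b_2],[3,b_3]$, with $\{b_1,b_2,b_3\}=\{3,4,5\}$.

\emph{Step 1: gaps $2$ and $3$ are silent for $\gamma$.} If $b_3>3$, the left slide of $\eta$ at gap $2$ leaves only a left endpoint in block $3$, so it has $s_3=0$. If $b_3=3$, the letters of block $2$ linked at gap $2$ are plus signs, and the right slide has $s_1=0$. In either case gap $2$ is not tight. The same holds for gap $3$ by symmetry.

\emph{Step 2: if gap $1$ is tight, then $(b_1,b_2,b_3)=(3,4,5)$ and $d_1=d_2=1$.} Lemma \ref{l:first} gives $b_1<b_2$. The left slide at gap $1$ only moves plus signs of $\eta$, so we may assume $d_2=1$. Then $r_2=1$ forces $b_2<b_3$.

Suppose $d_1>1$. By (2), block $1$ of $\gamma$ consists of plus signs. As $r_1'=1$, its letter in block $2$ is a start. After the right slide at gap $1$, $\gamma$ has no start in block $1$, and its block $2$ contains exactly one start and at least one plus sign. Step 1 applies to this new minimal pair, so by \eqref{e:silent} there is no start of $\gamma$ in blocks $3$ and $4$. By \eqref{e:order} there is at most one in block $5$. This leaves at most two starts, a contradiction.

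\emph{Step 3: the position of $\gamma$.} By (4) and symmetry we may assume that gap $1$ is tight. By Step 2, $\rho(1,4)=\rho(2,5)=0$, so on $\ol\eta$ we have
\begin{equation}
\label{e:eta}
\theta F_1\subset F_3,\qquad \theta F_2\subset F_4.
\end{equation}
Since $\eta$ has three arcs, $p\geq3$. If gap $4$ were silent for $\gamma$, then $\ol\gamma$ would contain all flags with a given $F_1$, and some of these violate $\theta F_2\subset F_4$. So gap $4$ is tight, and $d_4=d_5=1$ by the mirror image of Step 2. All plus signs of $\eta$ lie in block $3$, so $\eta$ has codimension three by Lemma \ref{l:conormal}.

Take $F\in\gamma$. By Step 1, $\ol\gamma$ contains all flags with the same $F_1$ and $F_4$. These all satisfy \eqref{e:eta} only if $F_1$ and $F_4$ are $\theta$-stable. So we are in the setting of Section \ref{s:slices}, with lines $L$ and $L'$. We have $F_2=L\oplus\ell$ and $F_3=L\oplus h$, where $\ell\subset h$ are a generic line and hyperplane in $M$. Both signs occur in $M$, so $\theta\ell\not\subset h$.

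\emph{Step 4: the singularity.} By \eqref{e:slice}, on the slice $S$ the conditions \eqref{e:eta} become
\[
u(L)\subset h,\qquad w(\theta\ell)=0,\qquad c=wu.
\]
If $L$ and $L'$ have opposite signs, then $wu=0$ identically, and these are three independent linear conditions. So they define $\ol\eta\cap S$, which is therefore smooth, a contradiction.

If $L$ and $L'$ have the same sign, then $c=0$ identically. Let $M_\epsilon$ be the part of $M$ of the other sign, so $\dim M_\epsilon\geq3$. Put $H=h\cap M_\epsilon$. The projection of $\ell$ to $M_\epsilon$ is a complement to $H$. So the conditions define the quadric cone
\[
\{(u,w)\in H\times H^*\mid w(u)=0\}.
\]
It is irreducible of codimension three in $S$, hence equal to $\ol\eta\cap S$. It is resolved by the vector bundle $\{(\lambda,u,w)\mid u\in\lambda,\ w|_\lambda=0\}$ over the lines $\lambda\subset H$. Its intersection cohomology sheaf is a summand of the direct image of the constant sheaf. So a covector $(u^*,w^*)\in H^*\times H$ at the origin can lie in the characteristic variety only if $u^*|_\lambda=0$ and $w^*\in\lambda$ for some $\lambda$. This forces $u^*(w^*)=0$, which fails for a generic covector. Hence $(\eta,\gamma)$ is not reducible.
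\end{proof}

By (5), the last three lemmas exclude all minimal pairs. Since $p$ and $q$ play symmetric roles, Theorem \ref{t:main}(a) follows. \qed

\subsection{The Kashiwara-Saito singularity for $\U(6,4)$}
\label{s:ks}
Let
\[
Z_{\mathrm{KS}}=\{(C_0,C_1,C_2,C_3)\in M(2,\bbC)^4\mid \det C_i=0,\ C_iC_{i+1}=0\text{ for }i\in\mathbb{Z}/4\}.
\]
This variety is irreducible, and the conormal space to the origin lies in $\CV(\IC(Z_{\mathrm{KS}}))$; see \cite[Theorem 7.2.1]{ks} and \cite[Section 3.3]{williamson}.

Take $(p,q)=(6,4)$ and five blocks of size two. Define two orbits by
\begin{align*}
\eta_0&:\quad [1,4],[2,3],[2,5],[3,4],\ \text{ with one $+$ in each of blocks $1$ and $5$};\\
\gamma_0&:\quad [2,4],[2,4],[3,3],[3,3],\ \text{ with two $+$ in each of blocks $1$ and $5$}.
\end{align*}

\begin{lemma}
\label{l:ks}
The closure of $\eta_0$ meets a normal slice to $\gamma_0$ in $Z_{\mathrm{KS}}$. In particular $(\eta_0,\gamma_0)$ is reducible.
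\end{lemma}

\begin{proof}
Section \ref{s:slices} applies to $\gamma_0$, with planes $L,L'\subset V_+$ and $c=0$. Write $V_-=W_1\oplus W_2$, where $W_1$ comes from the minus signs and $W_2$ from the arcs. The coordinates on the slice are four $2\times2$ matrices $u_j:L\to W_j$ and $w_j:W_j\to L'$. Direct computation, using \eqref{e:slice} for $\rho$, gives the following values at $\exp(\xi)F$:
\begin{gather*}
\dim PF_1=\rk u,\qquad \dim PF_2=2+\rk u_1,\qquad \dim PF_3=4,\\
F_2\cap V_-=0,\qquad \dim (F_3\cap V_-)=2-\rk w_1,\qquad \dim (F_4\cap V_-)=4-\rk w,\\
\rho(1,5)=\rk wu,\qquad \rho(1,4)=\rk\begin{pmatrix}u_2\\ wu\end{pmatrix},\qquad \rho(2,5)=\rk\begin{pmatrix}wu&w_2\end{pmatrix},\\
\rho(2,4)=\rk\begin{pmatrix}u_2&1\\ wu&w_2\end{pmatrix}=2+\rk w_1u_1.
\end{gather*}
By \eqref{e:order}, $\ol{\eta_0}\cap S$ is contained in
\[
Z=\{\rk u\leq1,\ \rk w\leq1,\ w_1u_1=0,\ w_2u_2=0\}.
\]
The linear substitution $(C_0,C_1,C_2,C_3)=(w_1,u_1,\adj u_2,\adj w_2)$, where $\adj$ is the adjugate, identifies $Z$ with $Z_{\mathrm{KS}}$. Indeed $\adj(u_2)\adj(w_2)=\adj(w_2u_2)$, and the entries of $u_1\adj(u_2)$ and $\adj(w_2)w_1$ are, up to sign, the mixed $2\times2$ minors of $u$ and $w$.

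On the dense subset of $Z$ where all four matrices are nonzero, the starts lie in blocks $1,2,2,3$ and the ends in $3,4,4,5$. There we also have $\rho(1,5)=0$, $\rho(1,4)=\rho(2,5)=1$ and $\rho(2,4)=2$. These values force the diagram to be $\eta_0$. So $\ol{\eta_0}\cap S=Z$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(b)}
\label{s:proofb}
Adjoin a new first block consisting of signs, spanning a space $L$. By Lemma \ref{l:remove} this preserves reducible pairs. By Lemma \ref{l:conormal}, a conormal vector to the new orbit is the sum of an old one and an arbitrary odd map $V\to L$. So the new moment map image depends only on the old one. It therefore suffices to treat $(p,q)=(6,6)$, $(10,4)$ and $(9,5)$. The first is \cite[Theorem 3.1(b)]{bst}.

For $(10,4)$, adjoin to $\eta_0$ and $\gamma_0$ a new first block and a new last block, each consisting of two plus signs. This gives a reducible pair $(\eta,\gamma)$. Let $x$ be a generic conormal vector to either orbit.

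Among the segments, the only precedences are that $[1,4]$ precedes $[2,5]$ and $[2,3]$ precedes $[3,4]$, both in $\eta$. No plus sign both precedes a segment and is preceded by one. So $x^2V_-=0$ by Lemma \ref{l:conormal}.

Before the new blocks are adjoined, both $V_-\to V_+$ and $V_+\to V_-$ have generic rank at least two. For $\eta_0$ this comes from the two crossings, and for $\gamma_0$ from the plus signs. The new blocks contribute an arbitrary map $V_-\to\bbC^2$ and an arbitrary map $\bbC^2\to V_-$. So $x:V_-\to V_+$ is injective and $x:V_+\to V_-$ is surjective.

These conditions and $x^2V_-=0$ define a single $K$ orbit in $\frp$. Its signed Young diagram has four rows $+-+$ and two rows $+$. Both moment map images are the closure of this orbit, as required.

For $(9,5)$ we use two published facts. Let $Y_\eta$ be the Harish-Chandra module attached to an orbit $\eta$ on $\caB$.
\begin{itemize}
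\item[(i)] Up to a scalar, the Goldie rank polynomial of $\mathrm{Ann}(Y_\eta)$ is the sum of the Joseph polynomials attached to the orbits $\gamma$ with $\mu(T_\gamma)=\mu(T_\eta)$, each weighted by the multiplicity of $T_\gamma$ in the characteristic cycle of $Y_\eta$ \cite[Theorem 3.13]{ltc}. These Joseph polynomials are linearly independent, and each depends only on the corresponding component of the Springer fiber.
\item[(ii)] Let $\mathcal O$ be a nilpotent $K$ orbit in $\frp$. Every primitive ideal with trivial infinitesimal character and associated variety $\ol{\GL(n,\bbC)\cdot\mathcal O}$ equals $\mathrm{Ann}(Y_\eta)$ for some $\eta$ with $\mu(T_\eta)=\ol{\mathcal O}$ \cite{bv,trapa}.
\end{itemize}
As in \cite[Section 3.5]{bst}, (i) shows that the existence of a second component over $\mu(T_\eta)$ depends only on $\mathrm{Ann}(Y_\eta)$. The ideal found for $\U(10,4)$ has Jordan type $(3,3,3,3,1,1)$. The signed diagram with four rows $+-+$, one row $+$ and one row $-$ has the same Jordan type and signature $(9,5)$. By (ii), the same ideal annihilates a module for $\U(9,5)$, and this module gives the required pair. \qed

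The Jordan type used here was suggested by the $\mathfrak{sl}(3)$ web that Khovanov-Kuperberg \cite{kk} showed is not dual canonical.

\subsection{Relation with highest weight modules}
\label{s:hw}
By Joseph \cite{joseph} (see also \cite[Theorem 4.1]{ltc}), a simple highest weight module $L(w)$ with trivial infinitesimal character has reducible associated variety exactly when the Goldie rank polynomial of $\mathrm{Ann}\,L(w^{-1})$ involves more than one Joseph polynomial. A Jordan type $\lambda$ occurs in $\frp$ for a signature with $q=\sum_j\lfloor\lambda_j/2\rfloor$. So (i), (ii), Theorem \ref{t:main}(a) and the example for $\U(10,4)$ give the following.

\begin{corollary}
Consider simple highest weight modules for $\mathfrak{gl}(n,\bbC)$ with trivial infinitesimal character whose annihilator is attached to the nilpotent orbit of Jordan type $\lambda$. If $\sum_j\lfloor\lambda_j/2\rfloor\leq3$, all of them have irreducible associated variety. This bound is sharp: the conclusion fails for $\lambda=(3,3,3,3,1,1)$.
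\end{corollary}

For comparison, Williamson's example \cite{williamson} has $\lambda=(4,4,2,2)$, for which the sum is six.

\end{document}
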